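# Bubble clusters for the planar Lane–Emden problem in arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs $(n,m)$ for which the planar Lane–Emden problem has solutions with $n$ positive and $m$ negative bubbles that collapse to one interior point, at a common exponential rate, as $p\to\infty$. There are infinitely many such pairs, and each occurs in every smooth bounded domain. The pairs $(1,4)$ and $(1,5)$ prove a conjecture of Battaglia, Ianni and Pistoia. We also construct the $(1,3)$-cluster, whose existence was open even in the disc. It collapses at a polynomial rate.

## 1. Introduction

Let $\Omega\subset\mathbb R^2=\mathbb C$ be a smooth bounded domain. For large $p$ we study
$$-\Delta u=f(u):=|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$

### Previous results

Solutions with isolated peaks were constructed by Esposito, Musso and Pistoia [EMP], and towers of bubbles in symmetric domains by Pistoia and Ricciardi [PR].

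Battaglia, Ianni and Pistoia [BIP] found the first clusters. These consist of one positive bubble surrounded by $k=4$ or $5$ negative ones, in a domain invariant under a reflection and under rotation by $2\pi/k$. They left $k=3$ open (Remark 1.4), and conjectured that clusters exist in domains without symmetry (Remark 1.6). Gladiali and Yang [GY] extended the construction to the Hénon equation, again in symmetric domains.

Wang, Wei, Wu and Zhao [WWWZ] proved necessary identities for general bubble trees. They deduced that such a symmetric cluster requires $3\le k\le5$, and they record $k=3$ as still open. To my knowledge, no cluster other than those of [BIP] has been constructed for (1).

### New results

Let $G(x,y)=-\log|x-y|+H(x,y)$ be the Dirichlet Green function, normalized by $-\Delta G=2\pi\delta_y$. The Robin function $R(x)=H(x,x)$ tends to $-\infty$ at $\partial\Omega$. Let $U(y)=-2\log(1+|y|^2/8)$ and $N=n+m$.

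**Definition.** Uniformly bounded solutions $u_p$, $p\to\infty$, form an *$(n,m)$-cluster of rate $t\ge0$* if there are points $x_1,\dots,x_N$ (depending on $p$) in a fixed compact subset of $\Omega$, and constants $a_i$, of which $n$ are positive and $m$ negative, such that the following hold with $\mu_i=(p|u_p(x_i)|^{p-1})^{-1/2}$.

* **(C1)** $u_p(x_i)\to\sqrt e\,a_i$, and $p\big(u_p(x_i+\mu_iy)/u_p(x_i)-1\big)\to U(y)$ locally uniformly.
* **(C2)** For $i\ne j$, we have $|x_i-x_j|\to0$, $\ \mu_i/|x_i-x_j|\to0$, and $|x_i-x_j|=e^{-(t+o(1))p/4}$.
* **(C3)** $p\int_\Omega|u_p|^p\to8\pi\sqrt e\sum|a_i|$, and $\sup_{|x-x_1|\ge r}|u_p|\to0$ for every $r>0$.

Condition (C3) says that there is no other concentration. Replacing $u$ by $-u$ if necessary, we take $n\le m$. For $m\ge2$ let
$$\eta=\eta(n,m)=\frac{nm+\sqrt{nm(n+m-1)}}{m(m-1)}.$$
This is the only root of $(m\eta-n)^2=n+m\eta^2$ that exceeds $n/m$. Put
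$$S=m\eta-n,\quad \vartheta=\frac{-2\log\eta}{1+\eta},\quad t=\frac{\eta\vartheta}{S},\quad a_+=e^{(t+\eta\vartheta)/2},\quad a_-=\eta a_+=e^{(t-\vartheta)/2}. \tag{2}$$
Let $\eta_0\approx0.4777$ be the root of $1+\eta_0+2\log\eta_0=0$.

**Theorem 1.** *Let $\Omega$ be any smooth bounded domain, and let $1\le n\le m$, $m\geq2$.*

**(a)** *Suppose $\eta_0<\eta(n,m)<1$. Let $\mathcal K$ be either the set of maximum points of $R$, or one isolated critical point of $R$ with nonzero Brouwer index. Then for all large $p$ there are solutions $u_p$ forming an $(n,m)$-cluster of rate $t$, with $a_i\in\{a_+,-a_-\}$ and*
$$\operatorname{dist}(x_i,\mathcal K)\to0,\qquad p^{-C}\le e^{tp/4}|x_i-x_j|\le p^C,\qquad p\int_\Omega|\nabla u_p|^2\to8\pi e\,S^2a_+^2 .$$
*If $n=1$, then $|x_i-x_j|\asymp e^{-tp/4}$, and the negative peaks asymptotically form a regular polygon centred at the positive peak.*

**(b)** *Conversely, if an $(n,m)$-cluster exists, then $\eta_0<\eta\le1$, and its rate and heights are given by (2).*

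*Thus an $(n,m)$-cluster of positive rate exists if and only if $\eta_0<\eta(n,m)<1$.*

The first admissible pairs are:

| $n$ | 1 | 2 | 3 |
|---|---|---|---|
| $m$ | 4, 5 | 5, …, 8 | 7, …, 11 |

All large pairs with $m/n$ in a compact subset of $(1,1/\eta_0)$ are admissible. So every domain carries clusters with arbitrarily many bubbles.

The borderline $\eta=1$ means $(m-n)^2=m+n$, and its first instance is $(1,3)$. Let $\partial$ be the complex derivative, $H_l(\xi)=\partial_x^lH(x,\xi)|_{x=\xi}$, and $\omega=e^{2\pi\mathrm i/3}$.

**Theorem 2.** *In each of the following cases there are, for all large $p$, solutions forming a $(1,3)$-cluster of rate $0$, with limit heights $\pm\sqrt e$.*

**(a)** *$\Omega$ contains $0$ and is invariant under rotation by $2\pi/3$. The solutions are invariant too, with peaks at $0,\zeta_p,\omega\zeta_p,\omega^2\zeta_p$, where*
$$|\zeta_p|^3\asymp\frac{\log p}{p}\ \text{ if }H_3(0)\neq0,\qquad |\zeta_p|^6\asymp\frac{\log p}{p}\ \text{ if }H_3(0)=0.$$
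*In the unit disc, $|\zeta_p|^6=(\frac49+o(1))\frac{\log p}p$.*

**(b)** *$\Omega$ is arbitrary, $\xi_0$ is an isolated critical point of $R$ with nonzero index, and $H_3(\xi_0)\ne0$. The peaks tend to $\xi_0$, and $|x_i-x_j|^3\asymp(\log p)/p$.*

The remaining borderline cases are not decided here.

### Method

We use a Lyapunov–Schmidt reduction, as in [EMP, BIP]. Our building block is an exact radial solution continued harmonically, a device from vortex desingularization [CLW]. It replaces the expansions in $1/p$ and gives accurate derivatives of the reduced energy, even near collisions.

To leading order the peaks behave like a stationary system of point vortices. O'Neil [O] counted such systems for generic circulations. Our circulations are not generic, so the equilibria may be degenerate and sub-clusters may collapse. Lemma 7 shows that the $1/p$ correction to the energy controls every such collapse. A holomorphic degree count and the Conley index then give a critical point, with no nondegeneracy assumption.

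## 2. The limit system

Let $I=\{1,\dots,N\}$. For $J\subset I$, let $E_J$ be the matrix with entry $1$ at $(i,j)$ when $i,j\in J$ and $i\ne j$, and $0$ elsewhere. Write
$$E=E_I,\qquad Q=\sum a_i,\qquad T_i=1+2\log|a_i|,\qquad A=\operatorname{diag}(1+T_i)+tE.$$
The limit system is
$$2a_i\log|a_i|+t(Ea)_i=0\quad(i\in I),\qquad a^TEa=0. \tag{3}$$
Equivalently, $tQ=a_i(1+t-T_i)$ and $Q^2=|a|^2$.

**Lemma 3.** *Let $\eta_0<\eta\le1$, and let $a$ have $n$ entries $a_+$ followed by $m$ entries $-a_-$. Then (3) holds, $Q<0$, $0\le t<1$, $T_i>t$, and $A$ is positive definite. Moreover*
$$\sqrt e\,\big|a_is+(Q-a_i)\min(s,t)\big|\,e^{-s/2}<1\qquad\text{for }0\le s<T_i. \tag{4}$$

*Proof.* We have $Q=-Sa_+$, $S^2=n+m\eta^2>1$ and $0\le\vartheta<1$. Substitution gives (3) and $0\le t<1$. The number $T_i-t$ equals $1+\eta\vartheta$ for positive $a_i$ and $1-\vartheta$ for negative $a_i$. Hence $A=\operatorname{diag}(1+T_i-t)+t\mathbf 1\mathbf 1^T>0$.

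For $s\ge t$, the left side of (4) equals $|1-\sigma|e^{\sigma/2}$ with $\sigma=T_i-s$. This is less than $1$ for $0<\sigma\le1$. Its value at $s=t$ does not depend on $i$, and is less than $1$, as one sees by choosing $a_i<0$. By monotonicity, this value bounds the left side of (4) both for $1\le\sigma\le T_i-t$ and for $0\le s\le t$. ∎

**Proof of Theorem 1(b).** The identities (3) are a case of those in [WWWZ, Theorem 1.8]. We derive them directly.

By (C1)–(C3), the mass of $p|u_p|^p$ outside $\bigcup B(x_j,L\mu_j)$ tends to $0$ when $p\to\infty$ and then $L\to\infty$. On that set $G(x_i,\cdot)\le Cp$. Since $\mu_i=e^{-(T_i+o(1))p/4}$, Green's formula at $x_i$ gives $a_i=T_ia_i+t(Ea)_i$. This is the first part of (3).

Along a subsequence, $x_1\to\xi$ and $pu_p\to4\sqrt e\,Q\,G(\cdot,\xi)$ in $C^1_{loc}(\Omega\setminus\{\xi\})$. Multiply Pohozaev's identity
$$\frac2{p+1}\int_{B(\xi,r)}|u|^{p+1}=r\int_{\partial B(\xi,r)}\Big(u_r^2-\frac12|\nabla u|^2+\frac{|u|^{p+1}}{p+1}\Big)$$
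by $p^2$, and let $p\to\infty$ and then $r\to0$. We obtain $16\pi e|a|^2=16\pi eQ^2$, the second part of (3).

Condition (C2) gives $T_i\ge t$. The function $x(2\log|x|-t)$ is strictly increasing on each of the two half-lines where $1+2\log|x|\ge t$, and it equals $-tQ$ at every $a_i$. So the positive $a_i$ have a common value $a_+'$, and the negative ones a common value $-\eta'a_+'$.

Suppose $Q<0$. Then $S'=m\eta'-n>0$, and (3) reads
$$S'^2=n+m\eta'^2,\qquad 2\log a_+'=t(1+S'),\qquad 2\log(\eta'a_+')=t(1-S'/\eta').$$
Hence $\eta'\le1$ and $m>n$. The case $Q>0$ would likewise give $n>m$, so it does not occur. Therefore $\eta'=\eta$ and (2) holds.

Finally, $T_i\ge t$ gives $\vartheta\le1$, that is, $\eta\ge\eta_0$. Equality is impossible by Lindemann's theorem, because $\eta$ is algebraic and $\eta_0=e^{-(1+\eta_0)/2}$. ∎

## 3. The reduction

Let $\eta_0<\eta\le1$, with $a$ as in Lemma 3. Fix an open set $\Omega_0\Subset\Omega$ and put
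$$\varepsilon=\frac4{p-1},\qquad\rho_p=e^{-t/\varepsilon},\qquad \mathcal X_p=\Big\{\mathbf x\in\Omega_0^N:\ \Big|\log\frac{|x_i-x_j|}{\rho_p}\Big|<2p^{2/3}\ \text{ for }i\neq j\Big\}.$$
All estimates are uniform on $\mathcal X_p$, for large $p$. A dot denotes the derivative along a tangent vector $\dot{\mathbf x}$, which we measure by
$$\|\dot{\mathbf x}\|=\max_i|\dot x_i|+\max_{i\ne j}\frac{|\dot x_i-\dot x_j|}{|x_i-x_j|}.$$

Let $M_{ii}=R(x_i)$ and $M_{ij}=G(x_i,x_j)$ for $i\ne j$. Then $\varepsilon M=tE+o(1)$ and $|\dot M|\le C\|\dot{\mathbf x}\|$. The first system in (3) has Jacobian $A$. So the implicit function theorem gives a smooth solution $q=q(\mathbf x)=a+o(1)$ of
$$2q_i\log|q_i|+\varepsilon(Mq)_i=0\quad(i\in I),\qquad\text{with}\quad|\dot q|\le C\varepsilon\|\dot{\mathbf x}\|. \tag{5}$$

**Proposition 4.** *There are functions $u_{\mathbf x}$, $\mathbf x\in\mathcal X_p$, and $F_p\in C^2(\mathcal X_p)$ such that*
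$$\dot F_p=\tfrac12\,q^T\dot Mq+O(p^{-5}\|\dot{\mathbf x}\|). \tag{6}$$
*If $\mathbf x$ is a critical point of $F_p$, then $u_{\mathbf x}$ solves (1). If also $\max|x_i-x_j|\to0$, these solutions form an $(n,m)$-cluster of rate $t$ with constants $a_i$, and $p\int|\nabla u_{\mathbf x}|^2\to8\pi e|a|^2$. The construction commutes with isometries preserving $\Omega$ and $\Omega_0$, and with relabelling peaks of equal sign.*

### 3.1. The approximate solution

Let $\Lambda=p^{10}$, and let $v$ be the radial solution of
$$-\Delta v=(1+v/p)_+^p\,\mathbf 1_{\{|y|<\Lambda\}},\qquad v(0)=0.$$
Then $v\to U$ in $C^2_{loc}$. The function $-rv'(r)$ is nondecreasing, and it exceeds $7/2$ beyond a fixed radius. Hence
$$(1+v/p)_+^{p-2}\le e^{(1-2/p)v}\le C(1+|y|)^{-3}. \tag{7}$$
For $r\ge\Lambda$ we have $v=-\beta\log r+\beta'$, where by (7)
$$\beta=\int_0^\Lambda(1+v/p)_+^p\,r\,dr\to4,\qquad\beta'=\int_0^\Lambda(1+v/p)_+^p\,r\log r\,dr=O(1).$$
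Also $0\ge v\ge-\beta\log^+r-C$ everywhere.

Define $h_p$ by $\frac12\log(ph_p^{p-1})=(p+\beta')/\beta$, so that $h_p\to\sqrt e$. Put
$$\gamma=\frac{\beta h_p}p,\qquad \mu_i=\big(p|h_pq_i|^{p-1}\big)^{-1/2},\qquad W_i(x)=h_pq_i\Big(1+\frac1p\,v\Big(\frac{x-x_i}{\mu_i}\Big)\Big).$$
Since $\varepsilon\log(1/\mu_i)\to T_i>t$, the discs $B_i=B(x_i,\Lambda\mu_i)$ are exponentially small compared with their mutual distances. We have $-\Delta W_i=\mathbf 1_{B_i}f(W_i)$, and
$$W_i=-\gamma q_i\big(\log|x-x_i|+\tfrac2\varepsilon\log|q_i|\big)\quad\text{outside }B_i.$$
Set
$$W=\sum_i\Big[W_i+\gamma q_i\big(\tfrac2\varepsilon\log|q_i|+H(\cdot,x_i)\big)\Big].$$
Then
$$W=\gamma\Gamma\ \text{ on }\ \Omega':=\Omega\setminus\bigcup B_i,\qquad\text{where }\ \Gamma=\sum q_jG(\cdot,x_j). \tag{8}$$

Let $d_*(x)=\min_i(|x-x_i|+\mu_i)$ and $\|g\|_*=\|d_*^2g\|_\infty$. Since $d_*\ge e^{-Cp}$,
$$\int_\Omega|g|\le Cp\|g\|_*,\qquad\sup_x\int_\Omega G(x,x')|g(x')|\,dx'\le Cp^2\|g\|_*. \tag{9}$$
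For the second bound, split the integral at $|x-x'|=e^{-Cp}$.

**Lemma 5.** *We have $|W|\le C$ in $\Omega$, $\ |W-W_i|\le e^{-cp}$ on $B_i$, and*
$$p\,d_*^2\,(|W|+p^{-2})^{p-2}\le\begin{cases}C(1+|x-x_i|/\mu_i)^{-1}&\text{on }B_i,\\ C/\Lambda&\text{on }\Omega'.\end{cases} \tag{10}$$

*Proof.* Let $\sigma_0=\frac12\min\{1,\min_i(T_i-t)\}$.

First let $x=x_i+\mu_iy$ with $|y|\le e^{\sigma_0/\varepsilon}$. There
$$W-W_i=\gamma\Big[\tfrac2\varepsilon q_i\log|q_i|+q_iH(x,x_i)+\sum_{j\ne i}q_jG(x,x_j)\Big].$$
By (5) this vanishes at $x_i$, so it is $O(|x-x_i|/\min_{j\ne i}|x_i-x_j|)=O(e^{-cp})$. Moreover $1+v/p\ge1/3$ there. Thus $(|W|+p^{-2})^{p-2}\le C|W_i|^{p-2}$, and by (7) the left side of (10) is at most $C/(1+|y|)$.

At any other point $x$, let $x_i$ be the nearest peak and write $|x-x_i|=e^{-s/\varepsilon}$. Then $-o(1)\le s\le T_i-\sigma_0+o(1)$. For $j\ne i$, the distance $|x-x_j|$ is comparable to $\max(|x-x_i|,|x_i-x_j|)$. So (8) gives
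$$W(x)=\sqrt e\,[a_is+(Q-a_i)\min(s,t)]+o(1).$$
By (4), $|W|+p^{-2}\le(1-c)e^{s/2}$. Since $d_*^2\le4e^{-s(p-1)/2}$, the left side of (10) is exponentially small. ∎

### 3.2. The linear problem

Fix a nonzero, radial, nonincreasing $\chi\in C_c^\infty(B(0,1))$. Then $\int\partial_j\chi\,\partial_kU=\chi_0\delta_{jk}$ with $\chi_0>0$. Put
$$Y_i=\mu_i^{-2}(\nabla\chi)\Big(\frac{x-x_i}{\mu_i}\Big),\qquad \mathcal L=\Delta+\sum_i\mathbf 1_{B_i}f'(W_i).$$

**Lemma 6.** *For $g\in L^\infty(\Omega)$ and $\mathbf b\in(\mathbb R^2)^N$, the problem*
$$\mathcal L\phi=g+\sum c_i\cdot Y_i,\qquad\int\phi Y_i=b_i\quad(i\in I)$$
*has a unique solution $(\phi,\mathbf c)\in(H^2\cap H^1_0)\times(\mathbb R^2)^N$. It satisfies $\|\phi\|_\infty+|\mathbf c|\le p^3(\|g\|_*+|\mathbf b|)$.*

*Proof.* The problem is Fredholm of index zero, so it suffices to prove the estimate. Suppose that along a sequence $p\to\infty$ we have $\|\phi\|_\infty+|\mathbf c|=1$ and $\|g\|_*+|\mathbf b|\le p^{-3}$.

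*Step 1: inner limits.* Let $\phi_i(y)=\phi(x_i+\mu_iy)$ and $V=(1+v/p)^{p-1}\mathbf 1_{\{|y|<\Lambda\}}$. For $|y|<\Lambda$,
$$\Delta\phi_i+V\phi_i=g_i+c_i\cdot\nabla\chi,\qquad|g_i|\le p^{-3}(1+|y|)^{-2}.$$
A subsequence of $\phi_i$ converges locally uniformly to a bounded solution of $\Delta\psi+e^U\psi=(\lim c_i)\cdot\nabla\chi$. Testing with cut-offs of $\nabla U=O(|y|^{-1})$ gives $c_i\to0$.

The bounded kernel of $\Delta+e^U$ is spanned by $\partial_1U$, $\partial_2U$ and $Z=\frac{8-|y|^2}{8+|y|^2}$ [BP]. The constraints therefore give $\phi_i\to\alpha_iZ$ for some $\alpha_i\in\mathbb R$.

*Step 2: fluxes.* We claim that
$$k_i:=\frac1{2\pi}\int V\phi_i=\varepsilon(\alpha_i+o(1)).$$
By scaling invariance, $Z_p=rv'+\frac2{p-1}(p+v)$ solves $\Delta Z_p+VZ_p=0$ for $r<\Lambda$. We have $Z_p(0)\to2$, and by (7)
$$\frac1{2\pi}\int VZ_p=-\Lambda Z_p'(\Lambda^-)=\frac{2\beta}{p-1}+O(\Lambda^{-1})=\varepsilon(2+o(1)).$$
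Let bars denote circular means, and let $\psi=\bar\phi_i-\phi_i(0)Z_p/Z_p(0)$. Since $\nabla\chi$ has zero circular means,
$$\psi(r)=\int_0^rs\log(r/s)\,(\bar g_i-V\psi)\,ds.$$
Use $s\log(r/s)\le(1+s)\log(2+r)$, the bound (7) and Gronwall's inequality. They give $|\psi(r)|\le Cp^{-3}\log p\,\log(2+r)$. So $\int V\psi=o(\varepsilon)$, which proves the claim.

*Step 3: matching.* In Green's formula for $\phi$, the term $g$ contributes $O(1/p)$ by (9). The terms $c_j\cdot Y_j$ contribute $O(|\mathbf c|)$, because $\int Y_j=0$. Hence, uniformly in $\Omega$,
$$\phi(x)=\sum_j\Big[k_j\log\frac1{|x-x_j|+\mu_j}+\Xi_j\Big(\frac{x-x_j}{\mu_j}\Big)\Big]+o(1), \tag{11}$$
where
$$\Xi_j(y)=\frac1{2\pi}\int\log\frac{1+|y|}{|y-y'|}\,(V\phi_j)(y')\,dy'.$$
Take $x=x_i$. The terms $\Xi_j$ with $j\ne i$ tend to zero, since $|y|/\Lambda\to\infty$ there. Also $\Xi_i(0)\to\alpha_i(Z(0)-Z(\infty))=2\alpha_i$. We obtain
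$$\alpha_i=T_i\alpha_i+t(E\alpha)_i+2\alpha_i.$$
This says $A\alpha=0$, so $\alpha=0$.

Consequently $k_j=o(1/p)$ and $\sup(1+|y|)^{5/2}V|\phi_j|\to0$. The kernel of $\Xi_j$ is bounded in absolute value by $\log(1+|y'|)+\log(1+|y-y'|^{-1})$, so $\Xi_j\to0$ uniformly. Now (11) gives $\|\phi\|_\infty\to0$, a contradiction. ∎

### 3.3. Proof of Proposition 4

*The projected problem.* We seek $u=W+\phi$, with $\phi\in H^2\cap H^1_0$, such that
$$\Delta u+f(u)=\sum c_i\cdot Y_i,\qquad\int uY_i=0\quad(i\in I). \tag{12}$$
Equivalently, $\mathcal L\phi=-\mathcal R(\phi)+\sum c_i\cdot Y_i$ and $\int\phi Y_i=-\int(W-W_i)Y_i=O(e^{-cp})$, where
$$\mathcal R(\phi)=f(W+\phi)-\sum_i\mathbf 1_{B_i}\big(f(W_i)+f'(W_i)\phi\big).$$
On the ball $\|\phi\|_\infty\le p^{-6}$, Lemma 5 gives
$$\|\mathcal R(0)\|_*\le Cp^{-10},\qquad\|\mathcal R(\phi)-\mathcal R(\tilde\phi)\|_*\le Cp^{-5}\|\phi-\tilde\phi\|_\infty.$$
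By Lemma 6 and the contraction principle, (12) has a unique solution $u=u_{\mathbf x}$ with $\phi$ in this ball, and
$$\|\phi\|_\infty+|\mathbf c|+\|\nabla\phi\|_2\le Cp^{-7}. \tag{13}$$
The gradient bound follows by testing the equation for $\phi$ with $\phi$ and using (9).

The same estimates show that the linearization of (12) is invertible. Since $Y_i$ is smooth in $\mathbf x$, the implicit function theorem shows that $\mathbf x\mapsto u_{\mathbf x}\in H^2$ is $C^2$. Uniqueness gives the symmetry statement. When $\max|x_i-x_j|\to0$, properties (C1)–(C3) and $p\int|u|^{p+1}\to8\pi e|a|^2$ follow from (7)–(10) and (13).

*The reduced energy.* Let $\mathcal E=\int\big(\frac12|\nabla u|^2-\frac{|u|^{p+1}}{p+1}\big)$ and $F_p=-\mathcal E/(2\pi\gamma^2)$. Then $\dot{\mathcal E}=-\sum c_i\cdot\int Y_i\dot u$. Differentiating the constraint $\int u(x_i+\mu_iy)\nabla\chi(y)\,dy=0$ gives
$$\int Y_i\dot u=-\int Y_i\,\nabla u\cdot\Big(\dot x_i+\frac{\dot\mu_i}{\mu_i}(x-x_i)\Big).$$
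By (5), $\dot\mu_i/\mu_i=O(\|\dot{\mathbf x}\|)$. Integration by parts shows that $\int Y_i\,\nabla u\cdot(x-x_i)=O(1)$. Therefore
$$\dot{\mathcal E}=\sum_i\int(c_i\cdot Y_i)(\dot x_i\cdot\nabla u)+O(|\mathbf c|\,\|\dot{\mathbf x}\|). \tag{14}$$

Suppose $\mathbf x$ is critical and $\mathbf c\ne0$. Choose $i$ with $|c_i|$ maximal, and move only $x_i$, with $\dot x_i=\mu_ic_i/|c_i|$. Then $\|\dot{\mathbf x}\|\le e^{-cp}$. By (13) and integration by parts, (14) becomes
$$0=\frac{h_pq_i}{p}(\chi_0+o(1))|c_i|,$$
which is impossible. So at a critical point $\mathbf c=0$, and $u$ solves (1).

*Proof of (6).* By Lipschitz extension, there is a vector field $X$, compactly supported in $\Omega$, with $X=\dot x_i$ on $B_i$ and $|DX|\le C\|\dot{\mathbf x}\|$. The sum in (14) equals
$$\int_\Omega(\Delta u+f(u))\,X\cdot\nabla u=\int_{\Omega'}\Big[\Big(\frac12|\nabla u|^2-\frac{|u|^{p+1}}{p+1}\Big)\operatorname{div}X-\nabla u\cdot DX\,\nabla u\Big].$$
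Note that $\|\nabla W\|_2^2=\sum\int_{B_i}f(W_i)W\le C$. By (8)–(10) and (13), we may drop $|u|^{p+1}$ and replace $u$ by $\gamma\Gamma$, with error $O(p^{-7}\|\dot{\mathbf x}\|)$. Since $\Gamma$ is harmonic in $\Omega'$, what remains is
$$\gamma^2\sum_i\int_{\partial B_i}\Big[(\dot x_i\cdot\nabla\Gamma)\,\partial_r\Gamma-\frac12|\nabla\Gamma|^2\,\dot x_i\cdot e_r\Big].$$
Write $\Gamma=-q_i\log|x-x_i|+\Gamma_i$, with $\Gamma_i$ harmonic in $B_i$. Only the cross terms contribute. By the mean value property they give
$$-2\pi\gamma^2\sum_iq_i\,\dot x_i\cdot\nabla\Gamma_i(x_i)=-\pi\gamma^2\,q^T\dot Mq.$$
Since $\gamma\asymp1/p$, this proves (6). ∎

## 4. Proof of Theorem 1(a)

Now $\eta<1$, so $t>0$. Take $\Omega_0\supset\mathcal K$.

### 4.1. The model function

Use the coordinates
$$x_i=\xi+\rho_pz_i,\qquad z_i=e^{s+\mathrm i\theta}w_i,\qquad w_1=0,\quad w_2=1.$$
Here $w$ ranges over the open set $\mathcal M\subset\mathbb C^{N-2}$ where all $w_i$ are distinct. We use the product metric
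$$|d\xi|^2+ds^2+d\theta^2+\sum_{i<j}|d\log(w_i-w_j)|^2.$$
Its $z$-part is uniformly equivalent to $\sum_{i<j}|d\log(z_i-z_j)|^2$.

Let $\ell$ be the matrix with $\ell_{ij}=\log|z_i-z_j|$ and zero diagonal, and let $D=\max|\ell_{ij}|$. The function $D$ is Lipschitz, and $\mathcal Y_p=\{(s,w):D\le p^{2/3}\}$ is compact. Define
$$\Psi(s,w)=-\tfrac12\,a^T\ell a-\tfrac\varepsilon2\,(\ell a)^TA^{-1}\ell a.$$

On $\mathcal Y_p$ we have $\varepsilon M=tE-\varepsilon\ell+O(\varepsilon)$. So (5) gives
$$q=a+\varepsilon b+O(\varepsilon+\varepsilon^2D^2),\qquad b:=A^{-1}\ell a.$$
Since $|x_i-\xi|\le e^{-cp}$, formula (6) yields
$$\nabla_\xi F_p=\tfrac12Q^2\nabla R(\xi)+o(1),\qquad\nabla_zF_p=\nabla\Psi+O(\varepsilon+\varepsilon^2D^2). \tag{15}$$

We have $d\Psi=-\sum_{i<j}\lambda_{ij}\,d\ell_{ij}$, with bounded coefficients $\lambda_{ij}=a_ia_j+\varepsilon(a_ib_j+a_jb_i)$. For $J\subset I$ with $|J|\ge2$, put
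$$\lambda(J)=\sum_{i<j,\ i,j\in J}\lambda_{ij}=\tfrac12a^TE_Ja+\varepsilon(E_Ja)^TA^{-1}\ell a. \tag{16}$$
Since $a^TEa=0$ and $\ell=sE+\ell(w)$,
$$\lambda(I)=\varepsilon\kappa\,(s-s_0(w)),\qquad\kappa=(Ea)^TA^{-1}Ea>0, \tag{17}$$
where $s_0$ is smooth and independent of $p$.

Let $\delta_J$ be the diameter of $\{z_j\}_{j\in J}$ divided by its distance from the other points, with $\delta_I=0$. Let $X_J$ be the infinitesimal dilation of the points of $J$ about one of them (about $z_1$ if $1\in J$), the other points staying fixed. Then
$$d\log(z_i-z_j)(X_J)=(E_J)_{ij}+O(\delta_J). \tag{18}$$

### 4.2. Control of collisions

A proper subset $J$ can satisfy $a^TE_Ja=0$. For example, the pair $(2,8)$ contains a sub-cluster of type $(1,5)$ with this property. The leading term of $\Psi$ does not detect the collapse of such a subset. The next lemma shows that the second term does.

**Lemma 7.** *There are $c,C_0>0$ with the following property. For large $p$, at each point with $C_0\log p\le D\le p^{2/3}$, some $J$ satisfies*
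$$\delta_J\le p^{-2}\quad\text{and}\quad|\lambda(J)|\ge c\,\varepsilon D.$$
*In particular, by (18), $|\nabla\Psi|\ge c'\varepsilon D$ at such points.*

*Proof.* Otherwise there is a sequence with $p\to\infty$, $D/\log p\to\infty$ and $\varepsilon D\to0$, along which $\lambda(J)=o(\varepsilon D)$ for every $J$ with $\delta_J\le p^{-2}$. We may assume $\ell/D\to L\ne0$.

The triangle inequality gives $L_{ij}\le\max(L_{ik},L_{kj})$ for distinct $i,j,k$. So for each $r$, the relation "$i=j$ or $L_{ij}\le r$" is an equivalence relation. Let $r_1<\dots<r_l$ be the off-diagonal values of $L$. Then
$$L=r_lE-\sum_{k<l}(r_{k+1}-r_k)\sum_{J\text{ class at level }r_k}E_J=r_lE-\sum_{J\in\mathcal T}\tau_JE_J.$$
Here $\tau_J>0$, and $\mathcal T$ is a family of proper subsets with at least two elements, any two of which are nested or disjoint. Each $J\in\mathcal T$ has $\delta_J\le e^{-cD}\le p^{-2}$.

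Let $J\in\mathcal T\cup\{I\}$. Passing to the limit in (16) gives $a^TE_Ja=0$. Dividing (16) by $\varepsilon D$ then gives $(E_Ja)^TA^{-1}La=0$. Taking a linear combination, we get $(La)^TA^{-1}La=0$. Since $A>0$, it follows that $La=0$.

As $L\ne0$ and $Ea\ne0$, the family $\mathcal T$ is not empty. Let $J_0$ be a minimal member, and write $Q_J=\sum_{j\in J}a_j$. For $i\in J_0$,
$$0=(La)_i=r_l(Q-a_i)-\sum_{J\in\mathcal T,\ J\supseteq J_0}\tau_J(Q_J-a_i).$$
Because $a^TE_{J_0}a=0$, the set $J_0$ contains both signs. So this affine function of $a_i$ has two zeros, and it vanishes identically. Evaluating it at $Q$ gives
$$\sum_{J\in\mathcal T,\ J\supseteq J_0}\tau_J(Q_J-Q)=0.$$
But $Q_J^2=\sum_{j\in J}a_j^2<|a|^2=Q^2$ and $Q<0$. So every term of this sum is positive, a contradiction. ∎

### 4.3. The degree

**Lemma 8.** *For large $p$, $\deg(\nabla\Psi,\operatorname{int}\mathcal Y_p,0)\ne0$.*

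*Proof.* The degree does not depend on the metric, so we work with 1-forms on $\mathbb R\times\mathcal M$.

Put $\lambda^0_{12}=1-\binom N2$, and $\lambda^0_{ij}=1$ for all other pairs. Then $\lambda^0(I)=0$, and $|\lambda^0(J)|\ge1$ for every proper $J$ with $|J|\ge2$. For $0\le\nu\le1$, consider
$$\Theta_\nu=\lambda(I)\,ds+\operatorname{Re}\sum_{i<j}\big((1-\nu)\lambda_{ij}+\mathrm i\nu\lambda^0_{ij}\big)\,d\log(w_i-w_j).$$
Thus $\Theta_0=-d\Psi$.

Suppose $\Theta_\nu$ vanishes at a point with $D=p^{2/3}$. Then $\lambda(I)=0$, so the set $J$ of Lemma 7 is proper. The sum in $\Theta_\nu$ is a complex-linear form with zero real part, so it vanishes. Its coefficients add up to zero, so we may replace $w$ by $z$ in it. Evaluating on $X_J$ gives
$$(1-\nu)\lambda(J)+\mathrm i\nu\lambda^0(J)=O(p^{-2}).$$
This is impossible, because $\lambda(J)$ and $\lambda^0(J)$ are real and at least $c/p$ in absolute value. It therefore suffices to compute the degree of $\Theta_1$.

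By (17), the zeros of $\Theta_1$ are the points $(s_0(w),w)$ at which the holomorphic form $\sum\lambda^0_{ij}\,d\log(w_i-w_j)$ vanishes. None has $D=p^{2/3}$. So the zeros in $\mathcal Y_p$ project onto a compact analytic subset of an open set in $\mathbb C^{N-2}$, and hence are finite in number. An isolated zero of a holomorphic map has positive local degree. The local degrees of $\Theta_1$ are therefore nonzero and all of the same sign.

It remains to find one zero. Maximize $\prod_{i<j}|w_i-w_j|$ over $w_3,\dots,w_N\in[0,1]$, as in Stieltjes' electrostatic problem. A maximizer $w$ is a zero of the holomorphic form. It does not depend on $p$, so $(s_0(w),w)\in\mathcal Y_p$ for large $p$. ∎

### 4.4. A critical point of $F_p$

Because of the angle $\theta$, degree alone is not enough. Recall that a compact set is *isolating* for a flow if every full orbit in it avoids its boundary. We use the following properties of the Conley index with rational homology [C].

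* It is invariant under homotopies of flows for which the set remains isolating.
* The index of a product flow is the tensor product of the indices.
* If it is nonzero, the set contains a full orbit. For a gradient flow, the set then contains a critical point.
* In Euclidean space, its Euler characteristic equals the degree of the vector field, up to sign [M].

Choose a small compact neighbourhood $\mathcal N_0\subset\Omega_0$ of $\mathcal K$ that is isolating for $\nabla R$ and has nonzero index. For an isolated critical point, take a small disc. For the set of maxima, take $\{R\ge r\}$ with $r$ a regular value slightly below $\max R$; its index is $H_*(\mathcal N_0)$. Put
$$\mathcal N=\mathcal N_0\times\mathcal Y_p\times S^1,\qquad F^\nu=(1-\nu)F_p+\nu\big(\tfrac12Q^2R+\Psi\big).$$

We claim that, for large $p$, the set $\mathcal N$ is isolating for the flow of $\nabla F^\nu$, for every $\nu\in[0,1]$.

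Consider a full orbit in $\mathcal N$. By (15), $\dot\xi=\frac12Q^2\nabla R(\xi)+o(1)$. If such orbits touched $\partial\mathcal N_0$ along a sequence $p\to\infty$, the Arzelà–Ascoli theorem would give a full orbit of $\nabla R$ in $\mathcal N_0$ touching $\partial\mathcal N_0$. This is excluded.

Next, while $D\ge C_0\log p$, Lemma 7 and (15) give $\dot z=\nabla\Psi+o(|\nabla\Psi|)$. Hence
$$\dot\Psi\ge c\varepsilon^2\qquad\text{and}\qquad\dot\Psi\ge\tfrac12|\nabla\Psi||\dot z|\ge c\,\varepsilon D|\dot D|\quad\text{a.e.}$$
On $\mathcal Y_p$ we have $|\Psi|\le CD$. By the first inequality, each maximal time interval on which $D>C_0\log p$ is finite. At its ends $|\Psi|\le C\log p$. Integrating the second inequality over the interval gives $\varepsilon D^2\le C\log p$. So along the whole orbit
$$D\le C\sqrt{p\log p}<p^{2/3}.$$
This proves the claim.

For $\nu=1$ the flow is a product. Its three factors have nonzero index: $\mathcal N_0$ by choice, $\mathcal Y_p$ by Lemma 8, and the stationary circle, whose index is $H_*(S^1)$. Therefore $F_p$ has a critical point in $\mathcal N$.

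At this point $D<C_0\log p$, by Lemma 7 and (15). Letting $\mathcal N_0$ shrink slowly to $\mathcal K$ and applying Proposition 4, we obtain the solutions of Theorem 1(a). Their energy limit is $8\pi e|a|^2=8\pi eS^2a_+^2$.

### 4.5. The shape when $n=1$

Here $\eta=2/(m-1)$. If $J$ consists of the positive peak and $j$ negative ones, then $a^TE_Ja=a_+^2\,j\eta\,((j-1)\eta-2)$. If $J$ has only negative peaks, then $a^TE_Ja>0$. So $a^TE_Ja\ne0$ for every proper $J$ with $|J|\ge2$.

At our critical points, (15), (16) and (18) then show that no proper $J$ can have $\delta_J\to0$. Thus $w$ stays in a compact subset of $\mathcal M$. By (15) and (17), $s$ is bounded.

By (15), every limit configuration satisfies $\sum_{i\ne j}a_i/(z_j-z_i)=0$ for $j\ge2$. With $P(x)=\prod_{j\ge2}(x-z_j)$, this says that $xP''-(m-1)P'$ vanishes at the $m$ roots of $P$. Its degree is less than $m$, so it is identically zero. Hence $P=x^m+\text{const}$, which completes the proof of Theorem 1. ∎

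## 5. Proof of Theorem 2

Now $t=0$, $a=(1,-1,-1,-1)$, $Q=-2$ and $|Ea|^2=12$, and $A$ is twice the identity. Put
$$\delta_p=\frac{\log p}p,\qquad K=\tfrac12a^TMa.$$
Use the coordinates $x_i=\xi+\zeta w_i$, where $w$ is close to $w^*=(0,1,\omega,\omega^2)$ in the affine space
$$\Sigma=\Big\{w\in\mathbb C^4:\ \sum a_iw_i=0,\ \ w_2-w_1=1\Big\}.$$

Let $|\zeta|\asymp\delta_p^{1/k}$, with $k=3$ or $6$. Then $M=-E\log|\zeta|+O(1)$, and (5) gives
$$q=a+\tfrac\varepsilon2\log|\zeta|\,Ea+O(\varepsilon).$$
When only $\zeta$ varies, $dM=-E\,d\log|\zeta|+O(|d\zeta|)$. Also $-\frac\varepsilon2|Ea|^2\log|\zeta|=(24/k+o(1))\delta_p$. So (6) yields
$$\nabla_{\xi,w}(F_p-K)=O(\delta_p),\qquad d_\zeta F_p=d_\zeta K+\frac{24}k\,\delta_p\,d\log|\zeta|+o(\delta_p)\frac{|d\zeta|}{|\zeta|}. \tag{19}$$
The logarithmic part of $K$ does not depend on $\zeta$, because $a^TEa=0$.

### Part (a)

Take $\Omega_0$ to be a small disc about $0$. The function $F_p$ is invariant under the isometry $\mathbf x\mapsto(\omega x_1,\omega x_4,\omega x_2,\omega x_3)$. Its fixed configurations are those with $\xi=0$ and $w=w^*$. A critical point of $F_p$ restricted to this set is a critical point of $F_p$, and gives an invariant solution.

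Let $\tau=\zeta^3$. For a function $g$ harmonic near $0$,
$$\sum a_ig(x_i)=-2g(0)-6\operatorname{Re}\sum_{l\ge1}\frac{\partial^{3l}g(0)}{(3l)!}\tau^l.$$
Applying this in both variables of $H$ gives a convergent expansion
$$K=\text{const}+2\operatorname{Re}(H_3(0)\tau)+\operatorname{Re}(b_0\tau^2)-c_0|\tau|^2+O(|\tau|^3),$$
with $b_0\in\mathbb C$ and $c_0=-\frac14\partial_x^3\bar\partial_y^3H(0,0)$.

The Bergman kernel of $\Omega$ equals $-\frac2\pi\partial_x\bar\partial_yH$ [B]. If $(\varphi_j)$ is an orthonormal basis of the Bergman space, then
$$c_0=\frac\pi8\sum_j|\varphi_j''(0)|^2>0,$$
because $x^2$ belongs to that space.

*Case $H_3(0)\ne0$.* Set $\zeta=\delta_p^{1/3}\hat\zeta$. By (19), $\delta_p^{-1}\nabla_{\hat\zeta}F_p$ converges locally uniformly in $\mathbb C\setminus\{0\}$ to the gradient of
$$2\operatorname{Re}(H_3(0)\hat\zeta^3)+8\log|\hat\zeta|.$$
This function has nondegenerate critical points at $\hat\zeta^3=-4/(3H_3(0))$. They persist by degree.

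*Case $H_3(0)=0$.* Set $\zeta=\delta_p^{1/6}\hat\zeta$. The limit function is now
$$\operatorname{Re}(b_0\hat\zeta^6)-c_0|\hat\zeta|^6+4\log|\hat\zeta|.$$
Consider the circle $|\hat\zeta|^6=2/(3(c_0+|b_0|))$. If $b_0\neq0$, its points with $b_0\hat\zeta^6<0$ are nondegenerate critical points. If $b_0=0$, the circle is the set of global maxima. In both cases $F_p$ has critical points converging to this circle.

In the unit disc $H=\log|1-x\bar y|$, so $K=\text{const}+\frac32\log(1-|\zeta|^6)$. Thus $b_0=0$ and $c_0=3/2$, which gives the constant $4/9$.

### Part (b)

Let $\Phi(w)=-\sum_{i<j}a_ia_j\log(w_i-w_j)$. It is holomorphic near $w^*$, and invariant under translations and complex dilations.

We first show that $w^*$ is a nondegenerate critical point of $\Phi|_\Sigma$. Translate so that $w_1=0$, and put $P=\prod_{j\ge2}(x-w_j)$. Then
$$\frac{\partial\Phi}{\partial w_j}=-\frac{(xP''-2P')(w_j)}{2w_jP'(w_j)}\qquad(j\ge2).$$
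At $w^*$ we have $P=x^3-1$, and $xP''-2P'$ vanishes identically. So $w^*$ is critical.

For a null vector of the Hessian, the variation $x\dot P''-2\dot P'$ must vanish at three points. Since $\deg\dot P\le2$, this forces $\dot P$ to be constant, which corresponds to a complex dilation. The kernel therefore consists only of translations and dilations, and $\Sigma$ is complementary to these. So the real Hessian $\mathcal H$ of $\operatorname{Re}\Phi|_\Sigma$ at $w^*$ is invertible.

Let $m_l(w)=\sum a_iw_i^l$. Then $m_1=0$ on $\Sigma$, $\ m_2(w^*)=0$, and $m_3(w^*)=-3$. Expanding $H$ in both variables gives
$$K=\operatorname{Re}\Phi(w)+2R(\xi)-2\operatorname{Re}\Big[H_2(\xi)m_2(w)\zeta^2+\tfrac13H_3(\xi)m_3(w)\zeta^3\Big]+O(|\zeta|^4).$$
The remainder obeys the same bound after applying $\nabla_\xi$, $\nabla_w$ or $|\zeta|\nabla_\zeta$.

Set $\zeta=\delta_p^{1/3}\hat\zeta$ and $w=w^*+\delta_p^{1/2}\hat w$. Then $\zeta^2=o(\delta_p^{1/2})$ and $m_2(w)\zeta^2=o(\delta_p)$. By (19), the map
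$$(\xi,\hat w,\hat\zeta)\mapsto\big(\nabla_\xi F_p,\ \delta_p^{-1/2}\nabla_wF_p,\ \delta_p^{-1}\nabla_{\hat\zeta}F_p\big)$$
converges locally uniformly to
$$\Big(2\nabla R(\xi),\ \ \mathcal H\hat w,\ \ \nabla_{\hat\zeta}\big[2\operatorname{Re}(H_3(\xi)\hat\zeta^3)+8\log|\hat\zeta|\big]\Big).$$
This triangular map has an isolated zero of nonzero index at $\xi=\xi_0$, $\hat w=0$, $\hat\zeta^3=-4/(3H_3(\xi_0))$. By degree, $F_p$ has critical points converging to it in these coordinates. Proposition 4 completes the proof. ∎

**Remark.** The method also gives symmetric $(1,k)$-clusters for $k=4,5$, as in [BIP], without the reflection hypothesis. If $0\in\Omega$ and $\Omega$ is invariant under rotation by $2\pi/k$, restrict $F_p$ to regular polygons centred at $x_1=0$. By (15) and (17), $\partial_sF_p=-\varepsilon\kappa s+O(\varepsilon)$ for $|s|\le\log p$. The restriction therefore has an interior maximum, which gives an invariant solution.

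## References

[B] S. Bergman, *The Kernel Function and Conformal Mapping*, 2nd ed., Amer. Math. Soc., 1970.

[BIP] L. Battaglia, I. Ianni, A. Pistoia, New solutions for the Lane–Emden problem in planar domains, *J. Funct. Anal.* (2025); arXiv:2407.15742.

[BP] S. Baraket, F. Pacard, Construction of singular limits for a semilinear elliptic equation in dimension 2, *Calc. Var. Partial Differential Equations* 6 (1998).

[C] C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS 38, Amer. Math. Soc., 1978.

[CLW] D. Cao, Z. Liu, J. Wei, Regularization of point vortices pairs for the Euler equation in dimension two, *Arch. Ration. Mech. Anal.* 212 (2014).

[EMP] P. Esposito, M. Musso, A. Pistoia, Concentrating solutions for a planar elliptic problem involving nonlinearities with large exponent, *J. Differential Equations* 227 (2006); On the existence and profile of nodal solutions for a two-dimensional elliptic problem with large exponent in nonlinearity, *Proc. London Math. Soc.* 94 (2007).

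[GY] F. Gladiali, P. Yang, New sign-changing solutions to the Hénon problem in dimension 2, arXiv:2608.15638.

[M] C. McCord, On the Hopf index and the Conley index, *Trans. Amer. Math. Soc.* 313 (1989).

[O] K. O'Neil, Stationary configurations of point vortices, *Trans. Amer. Math. Soc.* 302 (1987).

[PR] A. Pistoia, T. Ricciardi, New sign-changing solutions for the 2D Lane–Emden problem with large exponents, *Discrete Contin. Dyn. Syst.* 44 (2024).

[WWWZ] K. Wang, J. Wei, K. Wu, H. Zhao, On bubble tree convergence in the two-dimensional Lane–Emden problem, arXiv:2612.16443.
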